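\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\Runder}{\underline{R}}
\newcommand{\rbar}{\overline{r}}

\begin{document}

\title[]{A Short Proof of the Sharp Area Bounds for Free Boundary Minimal Surfaces in Conformally Euclidean Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Freidin-McGrath: a free boundary minimal surface in a geodesic ball of a hemisphere, or in a small central ball of a warped product with positive radial curvature, has at least the area of a geodesic disk through the center, and only such disks attain the bound. One argument covers both cases and gives an explicit range of radii. It uses only smooth vector fields and takes no limits. The sharp constant comes from the fact that a closed curve through two antipodal points of the unit sphere has length at least $2\pi$.
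\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

Let $\Omega$ be a domain in a Riemannian manifold. By a \emph{free boundary minimal surface} in $\Omega$ we mean a compact immersed minimal surface $\Sigma^2\subset\Omega$ which meets $\partial\Omega$ exactly along $\partial\Sigma$, and does so at a right angle. The topology and the codimension of $\Sigma$ are arbitrary.

In a euclidean ball, the flat disks through the center have the least area among these surfaces. This was shown by Fraser-Schoen \cite[Theorem 5.4]{FS1} and extended to submanifolds of every dimension by Brendle \cite{Brendle}. Freidin-McGrath \cite{FM} carried the bound for surfaces over to the round sphere.

\begin{theorem}[Freidin-McGrath]
\label{Tsphere}
Let $B_R\subset\Sph^n$ be a geodesic ball of radius $R\leq\pi/2$. Every free boundary minimal surface $\Sigma^2\subset B_R$ has at least the area of a geodesic disk of radius $R$, and the two areas agree only when $\Sigma$ is such a disk.
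\end{theorem}

They also treated warped products $g=dr^2+h(r)^2g_{\Sph^{n-1}}$, $0\leq r<\rbar$, under the following conditions.
\begin{enumerate}
\item[(C1)] $h(r)=rv(r^2)$ for a smooth positive function $v$ with $v(0)=1$.
\item[(C2)] The radial curvature $K=-h''/h$ is positive.
\end{enumerate}
Write $B_R=\{r\leq R\}$, and let $|B^2_R|=2\pi\int_0^Rh$ be the area of a geodesic disk of radius $R$ centered at $r=0$.

\begin{theorem}[Freidin-McGrath]
\label{Tgen}
Under (C1) and (C2) there is $\Runder\in(0,\rbar)$ with the following property. If $0<R\leq\Runder$, then every free boundary minimal surface $\Sigma^2\subset B_R$ satisfies $|\Sigma|\geq|B^2_R|$, with equality only for geodesic disks centered at $r=0$.
\end{theorem}

Theorem \ref{Tsphere} was later extended to submanifolds of dimension $4$ and $6$ in \cite{FM2}; see \cite{Zhu1,Zhu2} for related work on widths and on spherical caps. We deduce both theorems from a single statement.

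\begin{theorem}
\label{Tmain}
Assume (C1), let $R\in(0,\rbar)$, and suppose that
\begin{align}
\label{EK}
0\leq K\leq 2\pi/|B^2_R| \qquad\text{on } [0,R].
\end{align}
Then every free boundary minimal surface $\Sigma^2\subset B_R$ satisfies $|\Sigma|\geq|B^2_R|$, with equality only for geodesic disks centered at $r=0$.
\end{theorem}

On the sphere $h=\sin r$, $K=1$ and $|B^2_R|=2\pi(1-\cos R)$, so \eqref{EK} says exactly that $R\leq\pi/2$. This gives Theorem \ref{Tsphere}. In general $K$ is continuous at $r=0$ by (C1), so under (C2) condition \eqref{EK} holds for all small $R$. This gives Theorem \ref{Tgen}.

The proofs in \cite{FM} follow \cite{Brendle}. For each theorem one builds a vector field with a pole on $\partial\Sigma$, excises a small ball about the pole, and computes the limiting flux. Theorem \ref{Tgen} also needs a Taylor expansion of an error term. A second proof of Theorem \ref{Tsphere} in \cite{FM}, modeled on \cite{LY,FS1}, uses the Gauss-Bonnet theorem and a degenerating sequence of conformal maps.

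Our observation is that no degeneration is needed, because $\partial\Sigma$ is one-dimensional. In conformal coordinates, a single inversion centered \emph{outside} the ball makes two points of a boundary curve antipodal, and the image curve already has length at least $2\pi$. What remains is one euclidean divergence formula, used twice, and the differentiation of one function of $r$.

The vector fields themselves are not new. Fraser-Schoen \cite[Theorem 5.3]{FS1}, \cite{FS2} compared $\partial\Sigma$ with its conformal images for euclidean minimal surfaces, and the use of an exterior pole for this purpose is theirs. We absorb the mean curvature by completing a square as in Simon \cite{Simon}. The inequality in Proposition \ref{PW} is due to Volkmann \cite[Theorem 4.1]{Volkmann}, who derived it as a limiting case of a monotonicity formula; a special case, attributed to Oliveira and Soret, appears in \cite[Proposition 3]{RV}. The radial field and, up to sign, the function $Q$ of Lemma \ref{Larea} come from \cite{FM}. None of these results is assumed below.

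Section \ref{S:proof} contains the whole proof. Section \ref{S:conf} records a by-product concerning conformal images of $\partial\Sigma$.

\section{Proof of Theorems \ref{Tsphere}-\ref{Tmain}}
\label{S:proof}

Let $\B\subset\R^n$ be the closed unit ball and $x$ the position vector. From now on the areas $|\Sigma|$ and $|B^2_R|$ refer to $g$, while all other norms, gradients and integrals are euclidean. We write $L$ for euclidean length, counted with multiplicity.

\subsection*{Inversions and closed curves}

\begin{definition}
\label{dV}
For $a\in\R^n$ let $V_a=(x-a)/|x-a|^2$. When $|a|>1$, let $F_a=a+(|a|^2-1)V_a$.
\end{definition}

The map $F_a$ is an inversion centered at $a$. Since $|a|^2-1$ is the power of $a$ with respect to $\partial\B$, it exchanges the two points in which a line through $a$ meets $\partial\B$. In particular it preserves $\partial\B$. At $x\in\partial\B$ it multiplies lengths by
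\begin{align}
\label{Efactor}
\frac{|a|^2-1}{|x-a|^2}=1-2\langle V_a,x\rangle.
\end{align}

\begin{lemma}
\label{Lcurve}
For every closed immersed curve $\gamma\subset\partial\B$ there is $a\notin\B$ with $L(F_a(\gamma))\geq2\pi$.
\end{lemma}

\begin{proof}
Take two points of $\gamma$ which are neither equal nor antipodal. Write them as $y_\pm=b\pm te$ with $|e|=1$, $0<t<1$ and $|b|^2=1-t^2$. Put $a=b/(1-t)$. Then $|a|^2=(1+t)/(1-t)>1$, and $y_\pm=(1-t)a\pm te$ lies strictly between $a$ and $\pm e$. Hence $F_a(y_\pm)=\pm e$. These antipodal points divide $F_a(\gamma)$ into two arcs, each of length at least $\pi$.
\end{proof}

\subsection*{Surfaces in the euclidean ball}

Let $\Sigma^2\subset\B$ be a compact immersed surface which meets $\partial\B$ orthogonally along $\partial\Sigma$, so that its outward conormal is $x$. Let $H=\Delta_\Sigma x$ be its mean curvature vector, and set
\begin{align*}
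\W(\Sigma)=L(\partial\Sigma)+\frac14\int_\Sigma|H|^2.
\end{align*}
Denote tangential and normal parts along $\Sigma$ by $\top$ and $\perp$. The trace of the derivative of $V_a$ over a tangent plane of $\Sigma$ is $2|V_a|^2-2|V_a^\top|^2$. Hence, wherever $x\neq a$,
\begin{align}
\label{Ediv}
\ddiv_\Sigma V_a^\top=2|V_a^\perp|^2+\langle H,V_a^\perp\rangle.
\end{align}

\begin{prop}
\label{PW}
If $\partial\Sigma\neq\emptyset$, then $\W(\Sigma)\geq2\pi$. If equality holds and $H=0$ along $\partial\Sigma$, then $\Sigma$ is a flat unit disk centered at the origin.
\end{prop}

\begin{proof}
For $|a|>1$ the field $V_a$ is smooth on $\B$. By \eqref{Efactor}, the divergence theorem and \eqref{Ediv},
\begin{align*}
L(\partial\Sigma)-L(F_a(\partial\Sigma))=2\int_{\partial\Sigma}\langle V_a,x\rangle=\int_\Sigma\left(4|V_a^\perp|^2+2\langle H,V_a^\perp\rangle\right),
\end{align*}
that is,
\begin{align}
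\label{EW}
\W(\Sigma)=L(F_a(\partial\Sigma))+\frac14\int_\Sigma\left|H+4V_a^\perp\right|^2.
\end{align}
Choosing $a$ by Lemma \ref{Lcurve} for a component $\gamma$ of $\partial\Sigma$ gives $\W(\Sigma)\geq2\pi$.

Suppose equality holds and $H=0$ along $\partial\Sigma$. Then \eqref{EW} gives $V_a^\perp=0$ along $\gamma$. The tangent plane of $\Sigma$ there is spanned by $x$ and $\dot\gamma$, so $a\in\operatorname{span}\{x,\dot\gamma\}$. At a maximum or minimum of $\langle x,a\rangle$ on $\gamma$ we also have $a\perp\dot\gamma$, and so $x=\pm a/|a|$. Both signs occur because $\gamma$ is not a point. Thus $\gamma$ itself contains antipodal points, and $L(\gamma)\geq2\pi=\W(\Sigma)$.

It follows that $H\equiv0$ and that $\partial\Sigma=\gamma$ consists of two great semicircles. Since $\gamma$ is smooth, they form a great circle. The coordinate functions are now harmonic on $\Sigma$, so by the maximum principle $\Sigma$ lies in the flat disk bounded by this circle. The immersion is then a covering of the disk, with one sheet because the circle is traversed once.
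\end{proof}

\subsection*{Warped products}

Assume (C1), fix $R\in(0,\rbar)$, and let primes denote derivatives in $r$.

\begin{definition}
\label{dI}
Define functions of $r$ by
\begin{align*}
s=\exp\left(-\int_r^R\frac{1}{h}\right),\qquad \rho=\frac hs,\qquad I=\int_0^rh,\qquad Q=h^2-2Ih'-I(R)(1-h')^2.
\end{align*}
\end{definition}

Since $dr=h\,ds/s$, taking $s=|x|$ as the radial coordinate identifies $(B_R,g)$ with $(\B,\rho^2\delta)$, where $\delta$ is the euclidean metric. Geodesic disks centered at $r=0$ become flat disks centered at the origin. By (C1), $s/r$ is a smooth positive function of $r^2$, so $r^2$, $\rho$ and $I/s^2$ are smooth functions of $|x|^2$. In particular the field $IV_0=(I/s^2)\,x$ is smooth on $\B$.

\begin{lemma}
\label{Larea}
Every free boundary minimal surface $\Sigma^2\subset(B_R,g)$ satisfies $H=2(h'-1)V_0^\perp$ and
\begin{align}
\label{Earea}
|\Sigma|=I(R)\,\W(\Sigma)+\int_\Sigma Q\,|V_0^\perp|^2.
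\end{align}
\end{lemma}

\begin{proof}
We compute away from the finitely many points of $\Sigma$ where $x=0$. We have $\nabla\log s=V_0$ and $\nabla r=hV_0$, whence $\nabla\log\rho=(h'-1)V_0$ and $\nabla I=h^2V_0$. The Euler-Lagrange equation of $|\Sigma|=\int_\Sigma\rho^2$ is $H=2(\nabla\log\rho)^\perp$, which is the first claim. With it, \eqref{Ediv} becomes
\begin{align}
\label{Elog}
\ddiv_\Sigma V_0^\top=2h'|V_0^\perp|^2.
\end{align}
As $h^2|V_0|^2=\rho^2$, we obtain
\begin{align*}
\ddiv_\Sigma\left(IV_0^\top\right)=h^2|V_0^\top|^2+2Ih'|V_0^\perp|^2=\rho^2-\tfrac14I(R)|H|^2-Q|V_0^\perp|^2.
\end{align*}
Angles are the same for $g$ and $\delta$, so the conormal is $x$ and the left side integrates to $I(R)L(\partial\Sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Since $|B^2_R|=2\pi I(R)$, hypothesis \eqref{EK} reads $0\leq I(R)K\leq1$. Therefore
\begin{align*}
J:=I-I(R)(1-h')=\int_0^r\big(1-I(R)K\big)h\geq0,\qquad Q'=-2h''J=2KhJ\geq0.
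\end{align*}
As $Q(0)=0$, we have $Q\geq0$ on $[0,R]$. Moreover $J\geq0$ gives $h'>0$ for $r<R$. By \eqref{Elog}, $\Delta_\Sigma\log s$ would then be positive at an interior maximum of $s$, so $\partial\Sigma\neq\emptyset$. Lemma \ref{Larea} and Proposition \ref{PW} now yield
\begin{align*}
|\Sigma|\geq I(R)\,\W(\Sigma)\geq2\pi I(R)=|B^2_R|.
\end{align*}
If $|\Sigma|=|B^2_R|$, then $\W(\Sigma)=2\pi$. Along $\partial\Sigma$ the field $V_0=x$ is tangent to $\Sigma$, so $H=2(h'-1)V_0^\perp=0$ there. By Proposition \ref{PW}, $\Sigma$ is a geodesic disk centered at $r=0$.
\end{proof}

\begin{remark}
\label{RQ}
For surfaces with nonempty boundary, both the inequality and the equality case use \eqref{EK} only through $Q\geq0$.
\begin{itemize}
\item On the sphere one sees directly that $Q=(1-\cos r)^2\cos R$. This vanishes identically when $B_R$ is a hemisphere, a case the proof includes because it never needs a strict sign.
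\item In euclidean space $Q\equiv0$, and we recover the bound of Fraser-Schoen.
\item In general $-Q$ is the error term denoted $(*)$ in \cite{FM}. The proof thus applies at every radius for which that term is nonpositive, in particular in the example $(\R^3,e^{-|x|^2/4}\delta)$ considered there.
\end{itemize}
\end{remark}

\section{Conformal Length}
\label{S:conf}

Identity \eqref{EW} holds for every $a\notin\B$, although we needed only one. Letting $a$ vary shows that the area of $\Sigma$ controls the lengths of all conformal images of its boundary.

\begin{corollary}
\label{Cconf}
Under the hypotheses of Theorem \ref{Tmain}, every M\"obius transformation $F$ of $\B$ satisfies
\begin{align*}
\frac{|\Sigma|}{|B^2_R|}\geq\frac{L(F(\partial\Sigma))}{2\pi}.
\end{align*}
\end{corollary}

\begin{proof}
Such an $F$ is either orthogonal or is some $F_a$ followed by an orthogonal map \cite[Section 3.5]{Beardon}. Hence $L(F(\partial\Sigma))\leq\W(\Sigma)$, by the definition of $\W$ or by \eqref{EW}. We showed above that $\W(\Sigma)\leq|\Sigma|/I(R)$.
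\end{proof}

In the euclidean unit ball $2|\Sigma|=L(\partial\Sigma)$, and Corollary \ref{Cconf} reduces to \cite[Theorem 5.3]{FS1}.

\begin{thebibliography}{99}

\bibitem{Beardon}
A.~F. Beardon, \emph{The geometry of discrete groups}, Graduate Texts in Mathematics 91, Springer, 1983.

\bibitem{Brendle}
S.~Brendle, \emph{A sharp bound for the area of minimal surfaces in the unit ball}, Geom. Funct. Anal. \textbf{22} (2012), 621--626.

\bibitem{FS1}
A.~Fraser and R.~Schoen, \emph{The first Steklov eigenvalue, conformal geometry, and minimal surfaces}, Adv. Math. \textbf{226} (2011), 4011--4030.

\bibitem{FS2}
A.~Fraser and R.~Schoen, \emph{Minimal surfaces and eigenvalue problems}, Contemp. Math. \textbf{599} (2013), 105--121; arXiv:1304.0851.

\bibitem{FM}
B.~Freidin and P.~McGrath, \emph{Sharp area bounds for free boundary minimal surfaces in conformally Euclidean balls}, arXiv:1510.01988.

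\bibitem{FM2}
B.~Freidin and P.~McGrath, \emph{Area bounds for free boundary minimal surfaces in a geodesic ball in the sphere}, arXiv:1810.05046.

\bibitem{LY}
P.~Li and S.-T. Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. \textbf{69} (1982), 269--291.

\bibitem{RV}
A.~Ros and E.~Vergasta, \emph{Stability for hypersurfaces of constant mean curvature with free boundary}, Geom. Dedicata \textbf{56} (1995), 19--33.

\bibitem{Simon}
L.~Simon, \emph{Existence of surfaces minimizing the Willmore functional}, Comm. Anal. Geom. \textbf{1} (1993), 281--326.

\bibitem{Volkmann}
A.~Volkmann, \emph{A monotonicity formula for free boundary surfaces with respect to the unit ball}, Comm. Anal. Geom. \textbf{24} (2016), 195--221; arXiv:1402.4784.

\bibitem{Zhu1}
J.~J. Zhu, \emph{Widths of balls and free boundary minimal submanifolds}, Adv. Nonlinear Stud. \textbf{23} (2023), doi:10.1515/ans-2022-0044.

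\bibitem{Zhu2}
J.~J. Zhu, \emph{Free boundary and capillary minimal surfaces in spherical caps II: Low energy}, arXiv:2512.20857.

\end{thebibliography}

\end{document}
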